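\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\Fa}{\mathcal{F}}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\bf Quaternionic iteration: Fatou components and wandering domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the quaternionic quadratic maps $q^2+c$ have no wandering domains, and we describe their Fatou components in terms of those of a complex polynomial. The same results hold for $R(q)+c$ whenever $R$ is a real polynomial with real critical values. This hypothesis cannot be dropped: we construct a real polynomial $R$ of degree eleven such that $R(q)+2i$ has a wandering domain.
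\end{abstract}

\section{Introduction}

Let $c$ be a quaternion, and let $P(q)=q^2+c$ act on the algebra $\hh$ of quaternions. The Julia sets of these maps have been drawn since the work of Norton \cite{norton}, and their shape, cycles and symmetries are studied in \cite{holbrook}, \cite{gdsm}, \cite{bgks}. For a complex polynomial, the description of the Fatou set rests on the theorem of Sullivan \cite{sullivan} that no Fatou component wanders. When the coefficients are real, a quaternionic polynomial preserves every complex plane through the real axis, and the complex theory can be applied on each of them, see \cite{bdm}, \cite{neji}. When $c$ is not real, only one of these planes is invariant. Off this plane $P$ is neither holomorphic nor quasiregular, and it is not even an open map, so Sullivan's proof does not apply. Neji \cite[Open Problem 12.8]{neji} asks for the structure of the Fatou components in this case, and whether Sullivan's theorem has a quaternionic analogue beyond the slice preserving maps.

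In this paper we answer both questions, iteration being ordinary composition. We consider the polynomials $P(q)=R(q)+c$ where $R$ has real coefficients. If the critical values of $R$ are real, as they are for $R(q)=q^d$, then $P$ has no wandering domains. Moreover, almost every point of its Fatou set is asymptotic to a Fatou orbit in the invariant plane (Theorem \ref{main}). Without the condition on the critical values, Sullivan's theorem is false (Theorem \ref{wander}).

The observation behind the positive result is that the inverse branches of $P$ are defined on the whole complement of the invariant plane, and do not expand the metric $|dq|/r$, where $r$ is the distance from that plane. The plane need not be attracting. However, $P$ stretches the directions tangent to it at least as much as the normal ones, and strictly more at least every other step. A small neighborhood of a stable point therefore spreads into a disc which is much wider than its distance from the plane, and such a disc can be compared with a disc of the plane itself.

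Finally, we recall some related work in two complex variables. The bulging of the Fatou components of an invariant fiber, and the comparison of wide discs close to that fiber with discs inside it, come from the study of attracting skew products, see \cite{lilov}, \cite{ps}, \cite{js}. Our example uses a multiple critical point which lands on a repelling fixed point, together with a resonance, a configuration with which Peters and Vivas \cite{pv} obtained wandering Fatou discs. The wandering sets form a chain of boxes along a homoclinic orbit, as in \cite{cv}, and the return time grows by one at each turn, as in the first polynomial map of $\cc^2$ with a wandering domain \cite{abdpr}. Our proofs do not depend on the results of these papers.

\section{Preliminary results}

\subsection{Polynomials in a quaternionic variable}

Every quaternion can be written as $q=x+Iy$, with $x,y\in\rr$ and $I^2=-1$. We set $L_I=\rr+I\rr$ and $\vec q=q-\re q$. We fix one imaginary unit $i$ and write $\cc=L_i$. The symbols $B(q,t)$ and $D(z,t)$ denote balls in $\hh$ and discs in $\cc$.

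Throughout the paper $R$ is a real polynomial of degree $d\geq2$, and
$$
P(q)=R(q)+c .
$$
After an automorphism of $\hh$ we may, and do, assume that $c\in\cc$. Then $\cc$ is invariant, and we denote by $p$ the restriction of $P$ to $\cc$. We denote by $\pi:\hh\to\cc$ the orthogonal projection, and we call
$$
r(q)=|q-\pi q|
$$
the {\it height} of $q$. For an orbit $q_n=P^n(q_0)$ we write $z_n=\pi q_n$ and $r_n=r(q_n)$.

If $R(x+iy)=u+iv$, then
\begin{equation}\label{slice}
R(x+Iy)=u+Iv,\qquad\text{that is,}\qquad P(q)=u+m(q)\vec q+c,\quad m(q):=v/y .
\end{equation}
Both $u$ and $m$ are real polynomials in $x$ and $y^2$, and $m(x)=R'(x)$ for real $x$.

\begin{lemma}\label{basic}
1. The projection and the squared height of $P(q)$ are polynomial functions of $\re\pi q$, $\im\pi q$ and $r(q)^2$. On bounded sets we have
\begin{equation}\label{step}
r(P(q))=|m(q)|\,r(q),\qquad \pi P(q)=p(\pi q)+O(r(q)^2).
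\end{equation}
2. For $q\in L_I$, the differential $DP(q)$ is the multiplication by $R'(q)$ on $L_I$, and the multiplication by $m(q)$ on $L_I^\perp$.
\end{lemma}
\begin{proof}
The first part follows from (\ref{slice}) and $y^2=(\im\pi q)^2+r(q)^2$. On $L_I$ the map $R$ is a holomorphic polynomial. A variation of $q$ orthogonal to $L_I$ does not change $x$ and $y^2$ to first order, and this gives the second part.
\end{proof}

\begin{definition}
A point $q\in\hh$ is said to be stable if the iterates of $P$ are equicontinuous at $q$, for the spherical metric of $\hh\cup\{\infty\}$. The Fatou set $\Fa(P)$ is the interior of the set of stable points. A component of $\Fa(P)$ is said to be wandering if it contains a point whose iterates lie in pairwise distinct components of $\Fa(P)$.
\end{definition}

\begin{remark}{\rm
By the Arzel\`a--Ascoli theorem, $\Fa(P)$ is the largest open set on which the iterates form a normal family. Clearly $P^{-1}(\Fa(P))\subset\Fa(P)$. Since $|P(q)|\geq2|q|$ for large $|q|$, the exterior of a large ball lies in $\Fa(P)$, and every unbounded orbit tends to $\infty$. We define wandering by means of orbits because $P$ is not an open map in general. For a complex polynomial this is the usual notion.
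}\end{remark}

\subsection{The complex case}

We denote by $\Fa(p)$, $J(p)$ and $K(p)$ the Fatou set, the Julia set and the set of points with bounded orbit of the complex polynomial $p$. The set $\Fa(p)$ is the union of the basin of $\infty$ and of the interior of $K(p)$.

\begin{theorem}\label{sull} (See \cite{sullivan}, \cite{milnor})
Every component of $\Fa(p)$ is eventually periodic, and there are finitely many periodic components. A bounded periodic component belongs to the immediate basin of an attracting or parabolic cycle, or is a Siegel disc.
\end{theorem}

\noindent
We also need the following form of Koebe's theorems. There is an absolute constant $c_0>0$ such that, if $f$ is univalent on $D(\xi,2\delta)$, then
\begin{equation}\label{koebe}
f(D(u,t))\supset D\big(f(u),c_0t|f'(\xi)|\big)\qquad\text{for } u\in D(\xi,\delta),\ 0<t\leq\delta .
\end{equation}

\begin{remark}\label{realc}{\rm
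If $c$ is real, formula (\ref{slice}) applies to all the iterates of $P$. Hence $x+Iy\in\Fa(P)$ if and only if $x+iy\in\Fa(p)$, see also \cite[Proposition 11.2]{neji}. By Theorem \ref{sull}, $P$ has no wandering components.
}\end{remark}

\section{The case of real critical values}

In this section we assume that $c\in\cc\setminus\rr$ and that all the critical values of $R:\cc\to\cc$ are real.

\begin{definition}
We set $\vartheta(q)=|m(q)|/|R'(q)|$ if $R'(q)\neq0$, and $\vartheta(q)=0$ otherwise. We denote by $\ell$ the line $c+\rr$. The $r$-length of a curve in $\hh\setminus\cc$ is its length for the metric $|dq|/r(q)$.
\end{definition}

\begin{lemma}\label{schwarz}
1. We have $|m|=\vartheta|R'|$ and $\vartheta\leq1$ on $\hh$.
\\
2. For every bounded set $X\subset\hh$ there are $\theta\in(0,1)$ and $\eps_0>0$ such that
$$
\min\{\vartheta(q),\vartheta(q')\}\leq\theta\qquad\text{whenever } q\in X,\ |q'-P(q)|\leq\eps_0 .
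$$
3. The map $P$ has $d$ smooth inverse branches $G:\hh\setminus\ell\to\hh$, whose ranges are disjoint open sets with union $P^{-1}(\hh\setminus\ell)$. They map $\hh\setminus\cc$ into itself and do not increase $r$-lengths.
\end{lemma}
\begin{proof}
The polynomial $R$ has $d$ holomorphic inverse branches $\varphi$ on the upper half plane, with disjoint ranges. Since $R(\rr)\subset\rr$, each range lies in the upper or in the lower half plane. No branch is a M\"obius map, because $d\geq2$. The Schwarz--Pick lemma and the symmetry of $R$ then give
$$
|\im R(\zeta)|<|R'(\zeta)|\,|\im\zeta|\qquad\text{if } R(\zeta)\notin\rr .
$$
If $\zeta\notin\rr$ and $R(\zeta)\in\rr$, then $m(\zeta)=0$. On $\rr$ we have $m=R'$. This proves the first statement, and shows that $\vartheta<1$ on $\hh\setminus\rr$.

At a non real critical point, $\im R$ vanishes to a higher order than $R'$. Thus $\vartheta$ is continuous on $\hh\setminus\rr$. By (\ref{slice}) the vector part of $P(q)$ is $m(q)\vec q+\vec c$, and $\vec c\neq0$. So, for small $\eps_0$, one of the points $q,q'$ lies in a fixed compact subset of $\hh\setminus\rr$. This proves the second statement.

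The inverse branches of $P$ are
$$
G(c+x+Iy)=\re\varphi(x+iy)+I\im\varphi(x+iy),\qquad y>0 .
$$
They preserve $\hh\setminus\cc$ because $P(\cc)\subset\cc$. If $q\in L_I$ and $P(q)\notin\cc$, Lemma \ref{basic} shows that $DP(q)$ multiplies $r$-lengths by $1/\vartheta(q)$ on $L_I$, and by $1$ on $L_I^\perp$. This proves the last statement.
\end{proof}

\begin{lemma}\label{height}
If $q_0$ is stable and has bounded orbit, then $r_n\to0$.
\end{lemma}
\begin{proof}
Suppose that $r_n\geq2\eps>0$ for infinitely many $n$. Choose a ball $V$ centered at $q_0$ such that $P^n(V)\subset B(q_n,\eps)$ for all $n$. Infinitely many of the sets $P^n(V)$ miss $\cc$. Since $\cc$ is invariant, all of them do. Each $P^n(V)$ is connected, hence it lies in the range of a single inverse branch. So all the iterates are injective on $V$.

The Jacobian of $P$ with respect to the measure $d\mu=r^{-4}dq$ is $\vartheta^{-2}$. By Lemma \ref{schwarz} we obtain
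$$
\mu(P^n(V))\geq\theta^{-(n-1)}\mu(V)\to\infty .
$$
But $\mu(P^n(V))\leq\eps^{-4}\,{\rm vol}\,B(0,\eps)$ whenever $r_n\geq2\eps$, a contradiction.
\end{proof}

\noindent
The next result shows that the Fatou components of $p$ extend to $\hh$.

\begin{lemma}\label{bulge}
Let $\xi$ be an interior point of $K(p)$, and set $\xi_n=p^n(\xi)$. Then $\xi\in\Fa(P)$. Moreover, let $(q_n)$ be an orbit with $r_n\to0$ and $|q_n-\xi_n|=O(r_n)$. Then $q_n$ and $\xi_n$ lie in the same component of $\Fa(P)$ for all large $n$.
\end{lemma}
\begin{proof}
At the points of $\cc$ we have $\|DP\|=|p'|$, by Lemmas \ref{basic} and \ref{schwarz}. Hence an attracting cycle of $p$ is attracting for $P$, and the statement is clear if $\xi_n$ tends to such a cycle.

Otherwise, by Theorem \ref{sull}, the sequence $\xi_n$ does not accumulate at a critical point. After replacing $\xi$ by an iterate, we can assume that $\inf|p'(\xi_n)|>0$. Let $\theta$ be given by Lemma \ref{schwarz} for $X=K(p)$, and choose $\alpha\in(0,1)$ such that
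\begin{equation}\label{tau}
\tau:=\sqrt{(\theta+\alpha)(1+\alpha)}<1 .
\end{equation}
Choose $\eps>0$ such that, for every $n$, the map $p$ is injective on $D(\xi_n,\eps)$ and
\begin{equation}\label{mbound}
|m(q)|\leq(\vartheta(\xi_n)+\alpha/2)\,|p'(\xi_n)|\qquad\text{for } q\in B(\xi_n,2\eps).
\end{equation}
Choose $\delta>0$ such that $p^n(D(\xi,2\delta))\subset D(\xi_n,\eps)$ for all $n$. The maps $p^n$ are then univalent on $D(\xi,2\delta)$, and the numbers $\delta_n=|(p^n)'(\xi)|$ are bounded. For a small $h>0$ set
$$
\mu_n=\delta_n\prod_{k<n}(\vartheta(\xi_k)+\alpha)=O(\tau^n\delta_n),
$$
$$
T_n=\big\{q\ :\ \pi q\in p^n\big(D(\xi,\delta-\delta\tau^n/2)\big),\ \ r(q)<h\mu_n\big\}.
$$
The set $T_n$ is open and connected, and it contains $\xi_n$.

Let $q\in T_n$, with $\pi q=p^n(u)$. By (\ref{mbound}) we have $r(P(q))<h\mu_{n+1}$. By (\ref{step}) we have
$$
|\pi P(q)-p^{n+1}(u)|=O(h^2\mu_n^2)=O(h^2\tau^{2n}\delta_{n+1}).
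$$
Hence (\ref{koebe}) gives $\pi P(q)=p^{n+1}(u')$ with $|u'-u|=O(h^2\tau^{2n})$. If $h$ is small enough, it follows that $P(T_n)\subset T_{n+1}$ for all $n$. It also follows that the continuous maps $u_k=(p^k)^{-1}\circ\pi\circ P^{k-n}$, from $T_n$ to $D(\xi,\delta)$, converge uniformly. Since $P^{k-n}=p^k\circ u_k+O(\tau^k)$, and the maps $p^k$ are uniformly Lipschitz on $D(\xi,\delta)$, we conclude that $T_n\subset\Fa(P)$.

For the given orbit, (\ref{mbound}) shows that $r_n/\mu_n\to0$. Thus $|z_n-\xi_n|=o(\delta_n)$, and (\ref{koebe}) gives $q_n\in T_n$ for large $n$.
\end{proof}

\begin{definition}
An orbit $(q_n)$ is said to be admissible if it is bounded, $r_n>0$ for all $n$, $r_n\to0$, and the set $\Omega\subset\cc$ of its accumulation points contains no periodic critical point of $p$.
\end{definition}

\noindent
In this case $p(\Omega)\subset\Omega$, and an orbit of $p$ in $\Omega$ passes through each critical point at most once.

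\begin{lemma}\label{discs}
Let $(q_n)$ be admissible, let $V$ be a neighborhood of $q_0$, and let $A>0$. There are infinitely many $n$ such that
$$
q_n+u\in P^n(V)\qquad\text{for all } u\in\cc \text{ with } |u|\leq Ar_n .
$$
\end{lemma}
\begin{proof}
Let $\rho>0$ be such that every curve starting at $q_0$ of $r$-length less than $\rho$ lies in $V$. Let $\theta$ be given by Lemma \ref{schwarz} for $X=\Omega$, and fix an even $L$ with $A\theta^{L/2}<\rho$. Choose $z^*\in\Omega$ whose orbit contains no critical point. We let $n$ tend to infinity along a sequence for which $q_{n-L}\to z^*$.

The segment $\gamma_n(t)=q_n+tu$, $0\leq t\leq1$, has $r$-length at most $A$. Pull it back by the inverse branches along the orbit, so as to obtain curves $\gamma_k$ with $\gamma_k(0)=q_k$ and $P\circ\gamma_k=\gamma_{k+1}$. They have $r$-length at most $A$, and so they lie in $B(q_k,e^Ar_k)$. In particular $\gamma_{n-L+l}\to p^l(z^*)$ for $0\leq l\leq L$, uniformly in $t$ and $u$.

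The vectors $v_k=\gamma_k'/r(\gamma_k)$ satisfy $v_k=\pm E(\gamma_k)v_{k+1}$. Here, for $q\in L_I$, the linear map $E(q)$ is the multiplication by $m(q)/R'(q)$ on $L_I$ and the identity on $L_I^\perp$. The function $E$ is continuous wherever $R'\neq0$; this includes the real points, where $E$ is the identity. For $z\in\cc$, the map $E(z)$ preserves $\cc$ and multiplies its vectors' norms by $\vartheta(z)$. Since $v_n\in\cc$ and $|v_n|\leq A$, we obtain
$$
|v_{n-L}|\leq A\prod_{l<L}\vartheta(p^l(z^*))+o(1)\leq A\theta^{L/2}+o(1).
$$
For large $n$ the curve $\gamma_{n-L}$, and hence $\gamma_0$, has $r$-length less than $\rho$. Thus $\gamma_0(1)\in V$ and $P^n(\gamma_0(1))=q_n+u$.
\end{proof}

\noindent
To prove the main theorem we need to follow the ratio between the width and the height of a set, also when it passes close to a critical point. By a continuum we mean a nonempty compact connected set.

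\begin{definition}
For a continuum $Y\subset\cc$ and a number $H\geq0$, let $Y^H=\{q:\pi q\in Y,\ r(q)\leq H\}$. We say that the pair $(Y,H)$ precedes the pair $(Y',H')$ if
$$
H'\leq\max_{Y^H}r\circ P,\qquad \diam p(Y)\leq\diam Y'+2\max_{Y^H}|\pi\circ P-p\circ\pi| .
$$
\end{definition}

\begin{remark}\label{pairs}{\rm
To a continuum $X\subset\hh$ we associate the pair $(\pi X,\max_Xr)$. The pair of $X$ precedes the pair of $P(X)$.
}\end{remark}

\begin{lemma}\label{onestep}
Let $(Y,H)$ precede $(Y',H')$, and let $\diam Y'\leq\kappa H'$, with $\kappa\geq0$.
\\
1. There is $C_1\geq2$, depending only on $d$, such that $\diam Y\leq C_1(\kappa+1)H$.
\\
2. Given $\alpha,\eta>0$ and a bounded set $X\subset\cc$, there is $\eps>0$ with the following property. If $z\in X$, $|p'(z)|\geq\eta$, $Y\subset\ov D(z,\eps)$ and $H\leq\eps$, then
$$
\diam Y\leq\big((\vartheta(z)+\alpha)\kappa+1\big)H .
$$
\end{lemma}
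\begin{proof}
For the first statement we can assume that $w:=\diam Y>H$. Let $M>0$ be the maximum of $|p'|$ on the closed $w$-neighborhood of $Y$. There is $c_d>0$, depending only on $d$, such that
$$
\diam p(Y)\geq c_dwM .
$$
Indeed, by affine changes we can assume $0\in Y$, $p(0)=0$ and $w=M=1$. If no such constant existed, a limit would give a nonzero polynomial vanishing on a continuum of diameter one.

Now let $q\in Y^H$ and $z=\pi q$. Of the two points $\re q\pm i|\vec q\,|$, let $\zeta$ be one which is nearest to $z$. Then $|\zeta-z|\leq H$ and $|m(q)|\leq|R'(\zeta)|\leq M$. By (\ref{slice}) we have
$$
|\pi R(q)-R(\zeta)|=|m(q)|\,|z-\zeta|\leq MH,\qquad |R(\zeta)-R(z)|\leq MH .
$$
Hence $H'\leq MH$ and $c_dwM\leq\kappa MH+4MH$. This proves the first statement.

For the second one we have, with a constant $C$ depending only on $P$ and $X$,
$$
\diam p(Y)\geq(|p'(z)|-C\eps)\diam Y,\qquad H'\leq(|m(z)|+C\eps)H ,
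$$
and $|\pi\circ P-p\circ\pi|\leq C\eps H$ on $Y^H$, by (\ref{step}). It is enough to take $\eps$ small.
\end{proof}

\begin{lemma}\label{chain}
Let $(q_n)$ be admissible. There are $C\geq1$, $\eps\in(0,1)$ and $n_0$ with the following property. Let $n_0\leq n\leq N$, and let $(Y_k,H_k)$, $n\leq k\leq N$, be pairs each of which precedes the next one. Suppose that $Y_k\subset\ov D(z_k,\eps)$ and $H_k\leq\eps$ for $k<N$. Then
$$
\diam Y_N\leq\kappa H_N\quad\Longrightarrow\quad\diam Y_n\leq C(\kappa+1)H_n .
$$
\end{lemma}
\begin{proof}
Since $|z_{k+1}-p(z_k)|\to0$, Lemma \ref{schwarz} gives $\theta<1$ such that $\min\{\vartheta(z_k),\vartheta(z_{k+1})\}\leq\theta$ for large $k$. Choose $\alpha$ and $\tau$ as in (\ref{tau}), and an even $L>2d$ such that $C_1^{2d}\tau^{L-2d}\leq1/2$.

There are $\eta>0$ and $n_0$ such that any $L$ consecutive indices $k\geq n_0$ include at most $d-1$ indices with $|p'(z_k)|<\eta$. Otherwise, passing to the limit, we would find an orbit in $\Omega$ which meets the critical set $d$ times, and so meets some critical point twice.

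Let $\eps$ be given by Lemma \ref{onestep}. Set $a_k=C_1$ if $|p'(z_k)|<\eta$, and $a_k=\vartheta(z_k)+\alpha$ otherwise. Grouping the indices in consecutive pairs, we see that the product of any $L$ consecutive $a_k$ is at most $1/2$, provided $n_0$ is large. By Lemma \ref{onestep} we have $\diam Y_k\leq\kappa_kH_k$, where
$$
\kappa_N=\kappa,\qquad\kappa_k=a_k\kappa_{k+1}+C_1 .
$$
The products of consecutive $a_k$ decay exponentially in their length. Hence $\kappa_n\leq C(\kappa+1)$, with $C$ independent of $n$ and $N$.
\end{proof}

\begin{lemma}\label{shadow}
Let $(q_n)$ be admissible and let $C$ be as in Lemma \ref{chain}. For every large $n$ there is an orbit $(\xi_k)_{k\geq n}$ of $p$ such that $|\xi_k-z_k|\leq Cr_k$ for all $k\geq n$.
\end{lemma}
\begin{proof}
Let $n\geq n_0$ be such that $C_1(C+1)r_k\leq\eps$ for $k\geq n$. Fix $N>n$, and set $\xi_N=z_N$, $Y_N=\{z_N\}$. We construct, going backwards, paths $Y_k$ from $z_k$ to points $\xi_k$. Follow the segment from $p(z_k)$ to $z_{k+1}$ and then the path $Y_{k+1}$. Let $Y_k$ be a lift under $p$ of the resulting path, starting at $z_k$. Its endpoint satisfies $p(\xi_k)=\xi_{k+1}$, and $(Y_k,r_k)$ precedes $(Y_{k+1},r_{k+1})$.

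Suppose that $\diam Y_l\leq Cr_l$ for $k<l\leq N$. Lemma \ref{onestep} gives $\diam Y_k\leq\eps$. Lemma \ref{chain}, with $\kappa=0$, then gives $\diam Y_k\leq Cr_k$. By induction this holds for $n\leq k\leq N$. We now let $N\to\infty$ along a subsequence on which $\xi_n$ converges.
\end{proof}

\begin{theorem}\label{fund}
Let $(q_n)$ be admissible and let $q_0$ be stable. For a suitable $n$, the orbit $(\xi_k)_{k\geq n}$ of Lemma \ref{shadow} lies in the interior of $K(p)$.
\end{theorem}
\begin{proof}
Let $C,\eps,n_0$ be as in Lemma \ref{chain}. Let $\Lambda\geq1$ be twice a Lipschitz constant of $P$ on a ball containing the $2$-neighborhood of the orbit. Choose $\eps'>0$ and $A$ such that
$$
2(C+1)\Lambda\eps'<\eps/2,\qquad A>C(C+2),
$$
and a neighborhood $V$ of $q_0$ such that $P^k(V)\subset B(q_k,\eps')$ for all $k$. Take $n\geq n_0$ as in Lemma \ref{discs}, so large that Lemma \ref{shadow} applies and $Ar_k\leq\eps'$ for $k\geq n$. Set
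$$
D_n=\ov D(z_n,Ar_n/2),\qquad D_k=p^{k-n}(D_n).
$$
Since $A>2C$, the point $\xi_n$ is interior to $D_n$. It is therefore enough to prove that
\begin{equation}\label{claim}
D_k\subset\ov D(z_k,\eps')\qquad\text{for all } k\geq n .
\end{equation}
This is true for $k=n$. Suppose that it is true for $n\leq k<N$. Then $D_k\subset\ov D(z_k,\Lambda\eps')$ for $n\leq k\leq N$.

Take $w\in D_n$ such that $w_k=p^{k-n}(w)\notin\ell$ for $n<k\leq N$. These points are dense in $D_n$. Let $e$ be a unit vector orthogonal to $\cc$, and set $\gamma_N(t)=w_N+te$ for $t\geq0$. Pull this half line back by the inverse branches which send $w_{k+1}$ to $w_k$. We obtain continuous curves $\gamma_k$ with $\gamma_k(0)=w_k$ and $P\circ\gamma_k=\gamma_{k+1}$. Let $T>0$ be the largest number such that, for $0\leq t\leq T$,
\begin{equation}\label{stop}
r(\gamma_n(t))\leq r_n,\qquad |\gamma_k(t)-w_k|\leq\eps/2\quad(n\leq k\leq N).
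\end{equation}
Let $(Y_k,H_k)$ be the pair of the continuum $X_k=\gamma_k([0,T])$. We have $Y_k\subset\ov D(z_k,\eps)$, $H_k\leq\eps$, and $Y_N$ is a point. By Remark \ref{pairs} and Lemma \ref{chain},
\begin{equation}\label{thin}
\diam Y_k\leq CH_k\qquad(n\leq k\leq N).
\end{equation}

The continua $X_k\cup D_k$ are also mapped by $P$ each onto the next one, and their pairs are $(Y_k\cup D_k,H_k)$. Suppose that $H_k\geq2\Lambda\eps'$ for some $k$. Then (\ref{thin}) gives $\diam(Y_k\cup D_k)\leq(C+1)H_k$, and Lemma \ref{chain} gives
$$
Ar_n=\diam D_n\leq C(C+2)H_n\leq C(C+2)r_n ,
$$
against the choice of $A$. Hence $H_k<2\Lambda\eps'$ for all $k$, and on $[0,T]$ we have
$$
|\gamma_k(t)-w_k|\leq(C+1)H_k<\eps/2 .
$$
It is therefore the first condition in (\ref{stop}) which determines $T$. Using (\ref{thin}) again we obtain
$$
r(\gamma_n(T))=r_n,\qquad|\pi\gamma_n(T)-z_n|\leq Cr_n+Ar_n/2\leq Ar_n .
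$$
By the choice of $n$, some point of $P^n(V)$ has the same projection and the same height as $\gamma_n(T)$. By Lemma \ref{basic} this remains true for their iterates. Hence $w_N=\pi\gamma_N(T)$ belongs to $\pi P^N(V)\subset D(z_N,\eps')$. By density we obtain (\ref{claim}) for $k=N$.
\end{proof}

\begin{theorem}\label{main}
Let $R$ be a real polynomial of degree at least two with real critical values, let $c\in\cc\setminus\rr$, and let $P(q)=R(q)+c$. Then:
\\
1. $\Fa(P)\cap\cc=\Fa(p)$.
\\
2. Let $q_0$ be a stable point whose orbit does not meet $J(p)$. Then $q_0\in\Fa(P)$, and there is an orbit $(\xi_k)_{k\geq n}$ in $\Fa(p)$ whose spherical distance from $q_k$ tends to zero. For large $k$, the points $q_k$ and $\xi_k$ lie in the same component of $\Fa(P)$.
\\
3. Let $W_1,\dots,W_s$ be the components of $\Fa(P)$ which contain the periodic components of $\Fa(p)$. Every orbit contained in $\Fa(P)$ eventually stays in $W_1\cup\dots\cup W_s$. In particular, $P$ has no wandering components.
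\end{theorem}
\begin{proof}
The inclusion $\Fa(P)\cap\cc\subset\Fa(p)$ is obvious. The converse follows from Lemma \ref{bulge} for bounded orbits, and it is clear for the others.

The second statement is clear if the orbit is unbounded, and it follows from the first one if the orbit meets $\cc$. It is also clear if the orbit accumulates at a periodic critical point of $p$, since the cycle of this point is attracting for $P$. In the remaining case the orbit is admissible, by Lemma \ref{height}. We then apply Theorem \ref{fund} and Lemma \ref{bulge}.

By the first statement, an orbit contained in $\Fa(P)$ does not meet $J(p)$. So the third statement follows from the second one and from Theorem \ref{sull}.
\end{proof}

\begin{remark}\label{null}{\rm
The points whose orbit meets $\cc$ form a countable union of proper algebraic sets, and so they have measure zero. Thus the second statement applies to almost every point of $\Fa(P)$. Since $P$ is not open, we do not exclude that some points of this null set lie in $\Fa(P)$ and are mapped into $J(p)$.
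}\end{remark}

\begin{corollary}
For every $c\in\hh$ and every $d\geq2$, the map $q^d+c$ has no wandering Fatou components. Its Fatou set contains a point with bounded orbit if and only if the filled Julia set of the complex polynomial $z^d+\re c+i|\vec c\,|$ has nonempty interior.
\end{corollary}
\begin{proof}
For real $c$ we use Remark \ref{realc}. For non real $c$ we use Theorem \ref{main}, since the only critical value of $z^d$ is $0$. Observe that, if a point of $\Fa(P)$ has bounded orbit, so do all nearby points, and by Remark \ref{null} one of them has an orbit which misses $\cc$.
\end{proof}

\section{A polynomial with a wandering domain}

We now drop the assumption on the critical values, and we take $c=2i$. The formulas of Section 2 remain valid.

\begin{definition}
Let $\sigma$ be large, let $b$ be close to $2$ and let $\lambda$ be close to $1/4$. We denote by $h$ the odd polynomial of degree at most $11$ such that
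$$
h(1)=-1,\quad h'(1)=\sigma,\quad h''(1)=-2\lambda\sigma^2,
$$
$$
h(b)=-1,\quad h'(b)=h''(b)=0 .
$$
We set $g=h+2$, $R(z)=ih(-iz)$ and $P(q)=R(q)+2i$.
\end{definition}

\begin{remark}{\rm
The polynomial $h$ exists and is unique, by Hermite interpolation at $\pm1$ and $\pm b$. We have $h=h_0+\sigma h_1+\lambda\sigma^2h_2$, where $h_0,h_1,h_2$ depend only on $b$, holomorphically, and $h_2(w)$ is a nonzero multiple of $w(w^2-1)^2(w^2-b^2)^3$. For real parameters and large $\sigma$, the polynomial $R$ is therefore real and of degree $11$. We have $p(iw)=ig(w)$. Thus $i$ is a repelling fixed point of $p$ with multiplier $\sigma$, and $ib$ is a multiple critical point which is mapped to $i$. The critical value $R(ib)=-i$ is not real.
}\end{remark}

\noindent
Let $\psi$ be the entire function which linearizes $g$ at $1$, see \cite{milnor}:
$$
\psi(t)=\lim_{n\to\infty}g^n(1+\sigma^{-n}t),\qquad\psi(\sigma t)=g(\psi(t)),\qquad\psi(0)=\psi'(0)=1 .
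$$
Where it is defined, we set
$$
W(t)=\prod_{k\geq0}\Big(\frac{2}{\psi(\sigma^{-k}t)}-1\Big),\qquad\Theta(t)=\sigma t\,W(t)^2 .
$$

\begin{lemma}\label{param}
For every large $\sigma$ there are real numbers $t_*,b,\lambda$, close to $2,2,1/4$, such that
$$
\psi(t_*)=b,\qquad\Theta(t_*)=t_*,\qquad\Theta'(t_*)=0 .
$$
\end{lemma}
\begin{proof}
Let $(t,b,\lambda)$ vary in a small complex neighborhood of $(2,2,1/4)$. The coefficients of $g$ are $O(\sigma^2)$. Hence, uniformly for $|v|\leq4$,
$$
g(1+v/\sigma)=1+v-\lambda v^2+O(|v|^3/\sigma).
$$
Fix $n$ and write $g^{n-k}(1+\sigma^{-n}t)=1+\sigma^{-k}v_k$. Then $v_n=t$ and $v_{k-1}=v_k+O(\sigma^{1-k})$ for $k\geq2$, so that $v_k=t+O(1/\sigma)$ for $k\geq1$. Letting $n\to\infty$ we obtain
$$
\psi(\sigma^{-k}t)=1+O(\sigma^{-k})\quad(k\geq1),\qquad\psi(t)=\psi_\infty(t)+O(1/\sigma),
$$
where $\psi_\infty(t)=1+t-\lambda t^2$. Thus $\psi\to\psi_\infty$ and $W\to W_\infty=2/\psi_\infty-1$ as $\sigma\to\infty$. The derivatives in $(t,b,\lambda)$ converge as well, since all these functions are holomorphic.

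It is enough to solve
$$
\psi(t)-b=0,\qquad W(t)=\sigma^{-1/2},\qquad W'(t)=-\sigma^{-1/2}/(2t).
$$
The limit system $\psi_\infty-b=W_\infty=W'_\infty=0$ has the solution $(2,2,1/4)$. At this point the differentials of its three left hand sides are
$$
-4\,d\lambda-db,\qquad2\,d\lambda,\qquad\tfrac14dt+2\,d\lambda ,
$$
and they are independent. The inverse function theorem gives a real solution for large $\sigma$.
\end{proof}

\noindent
From now on $\sigma>2$, $b$ and $\lambda$ are fixed as in Lemma \ref{param}, and all constants may depend on them. We describe a point $q$ by $w\in\cc$ and $s\geq0$, where $\pi q=iw$ and $s=r(q)^2$. A prime will denote the coordinates of $P(q)$. By Lemma \ref{basic} and (\ref{slice}) we have
\begin{equation}\label{ws}
w'=g(w)+sN(w,s),\qquad s'=sM(w,s),\qquad\re w'=2+m\re w ,
\end{equation}
where $M=m^2$, and $M,N$ are polynomials in $\re w,\im w,s$. For real $w\neq0$ we have $m=h(y)/y$, with $y=\sqrt{w^2+s}$. Hence
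$$
M(w,0)=\Big(\frac{g(w)-2}{w}\Big)^2,\qquad M(1,0)=1,\qquad N(1,0)=\frac{\sigma+1}{2}.
$$
For $t\in\cc$ we consider the smooth function
$$
\Pi(t)=\prod_{k\geq1}M(\psi(\sigma^{-k}t),0),\qquad\Pi(\sigma t)=M(\psi(t),0)\,\Pi(t),\qquad\Pi(0)=1 .
$$
For real $t$ close to $t_*$, a rearrangement of the product gives $\Pi(t)=\psi(t)^2W(t)^2$. Thus
\begin{equation}\label{theta}
\Theta(t)=\sigma t\,\Pi(t)/\psi(t)^2,\qquad\Pi(t_*)\neq0 .
\end{equation}
Finally, we set $\nu=\frac{\sigma+1}{2(\sigma-1)}$ and $\beta=\nu+\frac12$. Close to the fixed point $i$ we replace $(w,s)$ by
$$
t=\psi^{-1}(w)+\nu s,\qquad S=s/\Pi(\psi^{-1}(w)).
$$

\begin{lemma}\label{local}
1. Close to $i$ we have
\begin{equation}\label{neari}
t'=\sigma t+O\big(S(|t|+S)\big),\qquad S'=S(1+O(S)).
\end{equation}
2. Close to $ib$, with $w=b+\xi$, we have
\begin{equation}\label{nearb}
S'=\frac{s}{(\re w)^2}\big(1+O(s+|\xi|^3)\big),\qquad t'=\beta S'+O(s^2+|\xi|^3).
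\end{equation}
3. The only orbit contained in a sufficiently small neighborhood of $i$ is the fixed point itself.
\end{lemma}
\begin{proof}
Set $u=\psi^{-1}(w)$. By (\ref{ws}) we have
$$
\psi^{-1}(w')=\sigma u+sN(1,0)+O(s(|u|+s)),\qquad s'=s+O(s(|u|+s)).
$$
Since $N(1,0)+\nu=\sigma\nu$, this gives the first formula in (\ref{neari}). The second one follows from the functional equation of $\Pi$.

Now let $q=x+Iy$, with $y>0$, be close to $ib$. Then $|x+iy-ib|=O(|\xi|+s)$, and so $R(x+iy)=-i+O(|\xi|^3+s^3)$. The squared height of $I$ is $a=s/((\re w)^2+s)$, and $\pi I=i\sqrt{1-a}$. By (\ref{slice}) we obtain
$$
s'=a\big(1+O(|\xi|^3+s^3)\big),\qquad w'=2-\sqrt{1-a}+O(|\xi|^3+s^3).
$$
Thus $w'=1+a/2+O(s^2+|\xi|^3)$, and (\ref{nearb}) follows.

Consider finally an orbit which stays close to $i$. If $|t|>\nu S/2$ at some time, then (\ref{neari}) gives $|t'|\geq2|t|$ and $S'\leq2S$. The inequality persists, and the orbit leaves the neighborhood. Hence $|t|\leq\nu S/2$ at all times. Since $w=\psi(t-\nu s)$, it follows that $\re w\leq1-\nu s/3$ at all times. The last formula in (\ref{ws}) gives
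$$
|m|=\frac{2-\re w'}{\re w}\geq1+\frac{\nu s}{3}.
$$
If $s>0$, the height increases until the orbit leaves the neighborhood. So $s=0$, and then $t=0$.
\end{proof}

\begin{lemma}\label{boxes}
For large $k$, let $V_k$ be the nonempty open set of the points close to $i$ such that
$$
|\beta\sigma^kS-t_*|<\sigma^{-2k/3},\qquad\sigma^k|t-\beta S|<\sigma^{-5k/6}.
$$
For all large $k$ we have $P^{k+1}(V_k)\subset V_{k+1}$. Moreover, for $0\leq l\leq k$, the set $P^l(V_k)$ lies within distance $O(\sigma^{-k/2})$ of the point $i\psi(\sigma^{l-k}t_*)$, uniformly in $l$.
\end{lemma}
\begin{proof}
Take a point of $V_k$, and set $T=\sigma^kt$ and $\Sigma=\beta\sigma^kS$. Fix $k_0$, independent of $k$, such that (\ref{neari}) holds for $|t|,S\leq2t_*\sigma^{-k_0}$. By induction on $l\leq k-k_0$, the coordinates of the $l$-th iterate are
$$
t_l=\sigma^lt\,(1+O(l\sigma^{-k})),\qquad S_l=S\,(1+O(l\sigma^{-k})).
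$$
Indeed, as long as these relations hold we have $S_l=O(\sigma^{-k})$ and $S_l=O(|t_l|)$, so each step in (\ref{neari}) has relative error $O(\sigma^{-k})$. In the original coordinates we obtain
\begin{equation}\label{pass}
w_l=\psi(\sigma^{l-k}T)+O(k\sigma^{-k}),\qquad s_l=S\,\Pi(\sigma^{l-k}T)\,(1+O(k\sigma^{-k})).
\end{equation}
These formulas persist during the remaining $k_0$ steps, by (\ref{ws}) and the functional equations of $\psi$ and $\Pi$. Here we use that no factor of $\Pi(t_*)$ vanishes. Since $T=t_*+O(\sigma^{-2k/3})$, the last statement follows.

For $l=k$, formula (\ref{pass}) gives $w_k-b=O(\sigma^{-2k/3})$ and $s_k=O(\sigma^{-k})$. Let $(t',S')$ be the coordinates of the next iterate. By (\ref{nearb}) we have
$$
\sigma^{k+1}|t'-\beta S'|=O(\sigma^{-k}).
$$
By (\ref{nearb}), (\ref{pass}), (\ref{theta}) and $|T-\Sigma|<\sigma^{-5k/6}$ we also have
$$
\beta\sigma^{k+1}S'=\frac{\sigma\,\Sigma\,\Pi(T)}{(\re\psi(T))^2}\,(1+O(k\sigma^{-k}))=\Theta(\Sigma)+O(\sigma^{-5k/6}).
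$$
Lemma \ref{param} gives $\Theta(\Sigma)=t_*+O(\sigma^{-4k/3})$. Hence both inequalities which define $V_{k+1}$ hold when $k$ is large.
\end{proof}

\begin{theorem}\label{wander}
There is a real polynomial $R$ of degree $11$ such that $P(q)=R(q)+2i$ has a wandering Fatou component. More precisely, there is a nonempty open set of points whose orbits are bounded and visit pairwise distinct components of $\Fa(P)$.
\end{theorem}
\begin{proof}
Let $k$ be large. By Lemma \ref{boxes}, the orbits of the points of $V_k$ are bounded and $\diam P^n(V_k)\to0$. Hence $V_k\subset\Fa(P)$. The same is true for $V_{k+1},V_{k+2},\dots$, and so the whole orbit of a point $q_0\in V_k$ lies in $\Fa(P)$.

Suppose that $q_a$ and $q_{a'}$, with $a<a'$, lie in the same component $U$. By Lemma \ref{boxes} there is a sequence $n_l\to\infty$ such that $P^{n_l}(q_a)\to ib$. Passing to a subsequence, we can assume that $P^{n_l}$ converges locally uniformly on $U$ to a continuous map $\Phi:U\to\hh\cup\{\infty\}$. We have
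$$
\Phi(q_a)=ib,\qquad\Phi(q_{a'})=P^{a'-a}(ib)=i .
$$
The set $\{\Phi=ib\}$ is closed in $U$, and we claim that it is open. Let $\Phi(q)=ib$ and let $q'$ be close to $q$. By the stability of $q$, the points $P^n(\Phi(q'))$ are close to $P^n(ib)=i$, uniformly for $n\geq1$. Lemma \ref{local} gives $P(\Phi(q'))=i$, that is, $R(\Phi(q'))=-i$. By (\ref{slice}) this equation has finitely many solutions, all in $\cc$. Since $\Phi(q')$ is close to $ib$, it is equal to $ib$.

As $U$ is connected, $\Phi$ is constant. This contradicts $\Phi(q_a)\neq\Phi(q_{a'})$.
\end{proof}

\begin{remark}{\rm
The algebra enters the proofs only through formula (\ref{slice}). Theorems \ref{main} and \ref{wander} therefore hold over the octonions as well, with the measure $r^{-8}dq$ in Lemma \ref{height}. We do not know the least degree of a quaternionic polynomial with a wandering domain.
}\end{remark}

\end{document}
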